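# The approximability of graph retraction: NP-hard up to $n^{1/4}$, lattice-hard up to $n^{1/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haney, Liaee, Maggs, Panigrahi, Rajaraman and Sundaram gave an $O(\sqrt n)$-approximation for minimum-stretch retraction of an $n$-vertex graph to a cycle. They noted a hardness factor of 2 and asked for the true approximability, both for cycles and for arbitrary hosts. We determine the exponents.

For cycles there are two thresholds. Approximation within $n^{1/4-\varepsilon}$ is NP-hard, while approximation within $n^{1/4}\,\mathrm{polylog}\,n$ is not NP-hard unless NP = coNP. A polynomial-time $n^{1/2-\varepsilon}$-approximation exists for some $\varepsilon>0$ if and only if the closest vector problem has a polynomial-factor approximation. We also give an $o(\sqrt n)$-approximation. For arbitrary connected hosts we give an $O(\sqrt n)$-approximation and prove that $n^{1/2-\varepsilon}$ is NP-hard.

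## 1. Introduction

Let $G=(V,E)$ be a connected unweighted graph on $n$ vertices. Let $H$ be a connected subgraph, the *host*, whose vertex set $A$ consists of $k\ge2$ *anchors*. A *retraction* is a map $f:V\to A$ that fixes every anchor. Its *stretch* is
$$\max_{uv\in E}d_H(f(u),f(v)).$$
Write OPT for the minimum stretch. *Cycle retraction* is the problem of finding a retraction of minimum stretch when $H$ is a cycle.

### Previous results

Haney et al. [HLM+] introduced this optimization problem. For cycles they gave an $O(\min\{k,\sqrt n\})$-approximation, and an exact algorithm when $G$ is planar. They observed that a theorem of Feder and Hell [FH] makes every factor below 2 NP-hard. For a more general problem, with weighted graphs and arbitrary host metrics, they proved hardness $(\log n)^{1/4-\varepsilon}$ under a quasipolynomial-time assumption.

They asked for the best approximation factor for cycles, and for approximation algorithms for arbitrary hosts. I know of no later improvement stated for either problem.

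Two lines of work are related. Topological methods prove hardness of promise constraint problems with fixed targets [KOWŽ, BB]; fixed targets correspond here to constant gaps. Brady, Guth and Manin [BGM] used lattices to prove hardness $N^{c/\log\log N}$ for the least Lipschitz constant of a nonzero-degree map from a triangulated manifold of volume $N$ to a sphere.

### New results

In the *closest vector problem* (CVP), we are given a basis of a full-rank lattice in $\mathbb Z^r$ and a rational target. We seek a lattice vector nearest to the target in the Euclidean norm.

**Theorem 1 (the NP-hardness exponent for cycles is $1/4$).**

(a) For every fixed $0<\varepsilon<1/4$, it is NP-hard to distinguish instances of cycle retraction with $\mathrm{OPT}=1$ from those with $\mathrm{OPT}>n^{1/4-\varepsilon}$.

(b) For some $\gamma(n)=O(n^{1/4}\log^{5/2}n)$, distinguishing $\mathrm{OPT}\le s$ from $\mathrm{OPT}>\gamma(n)s$ is in promise NP $\cap$ coNP. If finding a $\gamma(n)$-approximate retraction to a cycle is NP-hard, even under Turing reductions, then NP = coNP.

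**Theorem 2 (improving the exponent $1/2$ is equivalent to approximating CVP).** The following are equivalent.

(i) For some $\varepsilon>0$, cycle retraction has a polynomial-time $O(n^{1/2-\varepsilon})$-approximation.

(ii) For some $c>0$, CVP in dimension $r$ has a polynomial-time $O(r^c)$-approximation.

Statement (ii) would also give a polynomial-factor approximation for the shortest vector problem [GMSS]. That no such algorithm exists is the basic conjecture of lattice-based cryptography [MR]. Under this conjecture, the exponent $1/2$ of [HLM+] is optimal. By Theorem 1(b), its optimality cannot be proved through NP-hardness unless NP = coNP.

The ratio $\sqrt n$ can nevertheless be improved by an unbounded factor.

**Theorem 3.** Cycle retraction has a deterministic polynomial-time $O(\sqrt{n/\log n}\,\log\log n)$-approximation.

For general hosts the two thresholds coincide.

**Theorem 4 (arbitrary hosts).**

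(a) Retraction to an arbitrary connected host has a deterministic polynomial-time $16\lceil\sqrt n\rceil$-approximation.

(b) For every fixed $0<\varepsilon<1/2$, it is NP-hard to distinguish $\mathrm{OPT}=1$ from $\mathrm{OPT}>n^{1/2-\varepsilon}$, even when $H$ consists of two cycles sharing one vertex.

Haney et al. also proposed a stronger linear program for cycles and asked whether it has an integrality gap. Section 5 shows that its gap is $\Omega(\sqrt n)$.

The main technical result reduces cycle retraction to a lattice problem of any chosen dimension.

**Theorem 5 (compression).** Given an instance of cycle retraction and integers $1\le s\le k$ and $2\le D\le n$, one can construct in polynomial time an integer linear system $\mathbf Bz=b$ in $3D$ unknowns with the following properties.

(a) If $\mathrm{OPT}\le s$, the system has a solution in $\{-1,0,1\}^{3D}$.

(b) From any integer solution with $\|z\|_\infty\le M$, where $M\ge1$, one can compute in polynomial time a retraction of stretch at most
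$$s\cdot O\!\left(M\log^2D+\sqrt{n/D}\,\log D\right).$$
The implied constant is absolute.

The idea is that only regions of large volume can obstruct a retraction, and these regions are covered by $D$ balls.

### Results used without proof

Besides textbook facts about graphs, free groups and Hermite normal form, we use the following.

**Fact A** ([LLL], Babai [Ba]). For a lattice $\Lambda$ of dimension $r$, one can compute in polynomial time a basis with $\prod_i\|b_i\|_2\le2^{r^2}\det\Lambda$. One can also approximate CVP within $2^{r/2}$ in polynomial time.

**Fact B** (Peikert [Pe], extending [AR]). There is a constant $c_0$ and a polynomial-time verifier with the following property. Given a lattice $\Lambda$ of dimension $m$ and a target $u$, it accepts some polynomial-size witness if $\operatorname{dist}_\infty(u,\Lambda)>c_0\sqrt{m\log m}$. It accepts no witness if $\operatorname{dist}_\infty(u,\Lambda)\le1$.

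**Fact C** (Song [So]; see also Gao [Ga, Theorem 1.1]). Fix $0<\delta<1$. Given a linear system over $\mathbb F_2$ in $m$ unknowns and an integer $w\ge1$, it is NP-hard under deterministic many-one reductions to distinguish these cases:

- some solution has Hamming weight at most $w$;
- every solution has Hamming weight greater than $m^{1-\delta}w$.

Fact C comes from a 2026 preprint that sharpens a result of OpenAI [O]. It is used only for Theorem 1(a).

### Notation

Logarithms are to base 2. Write $d=d_G$. For a vertex or vertex set $X$, let $B(X,\rho)=\{v:d(v,X)\le\rho\}$. Applying an optimal retraction to a shortest path gives
$$d_H(a,a')\le\mathrm{OPT}\cdot d(a,a')\qquad(a,a'\in A).\tag{1}$$

Let $\mathbb T=\mathbb R/\mathbb Z$ with its usual metric. A *lift* of a $\mathbb T$-valued map is a real-valued map congruent to it modulo 1. Lipschitz constants on subsets of $V$ always refer to the metric $d$ of the whole graph. Maps handled by our algorithms take rational values of polynomial bit length.

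## 2. Extension across regions of small volume

We first show that, on a sufficiently sparse set, local lifts yield a global lift.

**Lemma 6.** Let $Z\subseteq V$, let $\varphi:Z\to\mathbb T$, and let $\mu\ge2\kappa/\rho$, where $\kappa,\rho>0$. Suppose that for every $v\in Z$, the set $Z\cap B(v,\rho)$ has at most $\kappa$ elements and $\varphi$ has a $\mu$-Lipschitz lift on it. Then $\varphi$ has a $\mu$-Lipschitz lift on $Z$, computable in polynomial time.

*Proof.* Choose any lift $\tilde\varphi$. For $j:Z\to\mathbb Z$, the lift $\tilde\varphi+j$ is $\mu$-Lipschitz exactly when
$$j(v)-j(u)\le w(u,v):=\lfloor\mu d(u,v)+\tilde\varphi(u)-\tilde\varphi(v)\rfloor\qquad(u,v\in Z).$$
These difference constraints have an integer solution if and only if no simple directed cycle has negative $w$-weight. In that case Bellman–Ford finds one.

Consider a cycle through distinct points $v_1,\dots,v_h$. Let $\lambda=\sum_i d(v_i,v_{i+1})$, with indices taken cyclically.

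If $\lambda\le\rho$, the cycle lies in $B(v_1,\rho)$. The constraints are solvable there, so its weight is nonnegative.

If $\lambda>\rho$, assign to $v_i$ the position $\sum_{i'<i}d(v_{i'},v_{i'+1})\in[0,\lambda)$. Divide $[0,\lambda)$ into $\lceil\lambda/\rho\rceil\le2\lambda/\rho$ intervals of length at most $\rho$. Points whose positions lie in one interval are within distance $\rho$ of each other, so there are at most $\kappa$ of them. Hence $h\le2\kappa\lambda/\rho\le\mu\lambda$. The $\tilde\varphi$ terms telescope and each floor loses less than 1. The weight of the cycle therefore exceeds $\mu\lambda-h\ge0$. ∎

The next lemma finds a sparse separator and applies Lemma 6 to it. The exchange argument for a minimum separator is borrowed from Papasoglu's proof [Pa] of Guth's theorem on volume and Urysohn width [Gu].

**Lemma 7.** Let $\emptyset\ne X\subseteq V$, let $\rho\ge1$ be an integer, and put $U=B(X,6\rho)$. Let $\varphi:U\to\mathbb T$ and $\mu\ge2\tau/\rho^2$, where $\tau>0$. Suppose that:

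1. $|B(v,2\rho)|\le\tau$ for every $v\notin X$;
2. for every $v\in U$, the map $\varphi$ has a $\mu$-Lipschitz lift on $U\cap B(v,\rho)$.

Then one can compute in polynomial time a $\mu$-Lipschitz map $\psi:V\to\mathbb T$ that agrees with $\varphi$ on $X$.

*Proof.* A *crossing path* is a path in $G[U\setminus X]$ from a vertex at distance 1 from $X$ to a vertex at distance $6\rho$ from $X$. By maximum flow, compute a minimum-cardinality set $Z\subseteq U\setminus X$ that meets every crossing path.

Fix $v\in Z$. One of the spheres about $v$ of radii $\rho+1,\dots,2\rho$ has at most $\tau/\rho$ vertices. Call it $\Sigma$. The ends of a crossing path are at distance at least $6\rho-1>4\rho$, so no crossing path lies inside $B(v,2\rho)$. Thus every crossing path that meets $B(v,\rho)$ also meets $\Sigma$. It follows that
$$(Z\setminus B(v,\rho))\cup(\Sigma\cap(U\setminus X))$$
meets every crossing path. Minimality gives $|Z\cap B(v,\rho)|\le\tau/\rho$.

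By Lemma 6 with $\kappa=\tau/\rho$, the map $\varphi|_Z$ has a $\mu$-Lipschitz lift $g$. Extend it to a $\mu$-Lipschitz function on $V$ by McShane's formula
$$g(v)=\min_{z\in Z}\,(g(z)+\mu d(z,v)).$$
If $Z$ is empty, take $g=0$.

Let $S$ be the set of vertices reachable from $X$ in $G-Z$. Every path from $X$ to $V\setminus U$ contains a crossing path, so $X\subseteq S\subseteq U$. Define $\psi=\varphi$ on $S\cup Z$ and $\psi=g\bmod1$ on $V\setminus S$. The definitions agree on $Z$.

Every edge has both ends in $S\cup Z$ or both ends in $V\setminus S$. In either case the images of its ends are at distance at most $\mu$. Hence $\psi$ is $\mu$-Lipschitz. ∎

## 3. Proof of the compression theorem

Let the anchors be $a_0,\dots,a_{k-1}$ in cyclic order, and put $\theta(a_i)=i/k\in[0,1)$. Set
$$\ell=k/s,\qquad t=2\lceil\log D\rceil+1\ge3.$$

There are two trivial cases. If $\ell\le63(t+1)\sqrt{n/D}$, output the system $z=0$. Every retraction has stretch at most $k/2=s\ell/2$, which is within the required bound. Otherwise, if some anchors satisfy $d_H(a,a')>s\,d(a,a')$, then $\mathrm{OPT}>s$ by (1), and we output $0=1$.

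We may therefore assume
$$\ell>63(t+1)\sqrt{n/D},\qquad \frac{d_H(a,a')}k\le\frac{d(a,a')}\ell\quad(a,a'\in A).\tag{2}$$
Put $\rho=\lfloor\ell/(63(t+1))\rfloor\ge1$ and $R=62\rho$. Then
$$\ell/\rho\le126(t+1),\qquad 4R\le(t+1)R<\ell.\tag{3}$$

### The system

Call $v$ *heavy* if $|B(v,2\rho)|>n/D$. Greedily choose a maximal set $C$ of heavy vertices that are at distance greater than $4\rho$ from each other and from $A$. Call them *centers*. Their $2\rho$-balls are disjoint, so $|C|\le D$.

Call the elements of $P=A\cup C$ *sites*. By maximality, every heavy vertex lies in
$$X=B(P,4\rho).$$
Two distinct sites are *near* if their distance is at most $R$.

Build a graph $F$ on $C$ by the greedy spanner algorithm [ADD+]: process the near pairs of centers, and add a pair as an edge unless its ends are already joined by a path of at most $t$ edges. The graph $F$ has no cycle of length at most $t+1$.

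Moreover, $F$ has at most $2D$ edges. Otherwise it would have a subgraph of minimum degree at least 3. In that subgraph, the non-backtracking walks of length $(t+1)/2$ from one vertex would have distinct ends. There are at least $2^{(t+1)/2}>D$ such walks, a contradiction.

Orient each edge $e$ of $F$ and give it an unknown $z_e$. For each center $c$ that is near some anchor, fix one such anchor $a_c$ and introduce an unknown $z_c$. Add unused unknowns to bring the total to $3D$.

Define integer affine forms $\zeta(p,q)=-\zeta(q,p)$ in these unknowns as follows, with $\zeta(p,p)=0$.

- **Anchors $a,a'$ with $d(a,a')\le2R$.** By (2) and (3), $d_H(a,a')/k<1/2$. Let $\zeta(a,a')$ be the unique integer constant with
$$|\theta(a')-\theta(a)+\zeta(a,a')|=d_H(a,a')/k.$$
- **A center $c$ near an anchor $a$.** Put $\zeta(c,a)=z_c+\zeta(a_c,a)$. This is defined because $d(a_c,a)\le2R$.
- **Near centers $c,c'$.** Fix a path of at most $t$ edges between them in $F$. Let $\zeta(c,c')$ be the signed sum of the $z_e$ along it, from $c$ to $c'$.

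The system consists of the equations
$$\zeta(p,q)+\zeta(q,r)+\zeta(r,p)=0\quad\text{for all pairwise near sites }p,q,r.\tag{4}$$

### Proof of (a)

Let $f$ have stretch at most $s$, and put $\theta^*=\theta\circ f$. Whenever $d(u,v)\le2R$, there is a unique integer $\zeta^*(u,v)$ with
$$|\theta^*(v)-\theta^*(u)+\zeta^*(u,v)|\le d(u,v)/\ell<1/2.$$
The function $\zeta^*$ is antisymmetric, takes values in $\{-1,0,1\}$, and agrees with $\zeta$ on pairs of anchors.

Consider a closed sequence of such pairs whose total $d$-length is less than $\ell$. The $\theta^*$ terms telescope, so the sum of $\zeta^*$ along it is an integer of absolute value less than 1. This sum is therefore zero.

Set $z_e=\zeta^*(e)$ and $z_c=\zeta^*(c,a_c)$, and set unused unknowns to zero. A triangle $(c,a_c,a)$ as above has length at most $4R$. A near pair of centers together with its path in $F$ has length at most $(t+1)R$. By (3), it follows that $\zeta=\zeta^*$ on all near pairs. The triangles in (4) have length at most $3R<\ell$, so (4) holds.

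### Proof of (b)

Fix an integer solution with $\|z\|_\infty\le M$. Extend $\theta$ by setting $\theta(c)=0$ for every center. For equal or near sites put
$$y(p,q)=\theta(q)-\theta(p)+\zeta(p,q).$$
With $\mu=tM/\rho$, we have
$$|y(p,q)|\le\mu\,d(p,q).\tag{5}$$
For two anchors this follows from (2), since $1/\ell\le\mu$. For any other near pair, $|y(p,q)|\le tM+1$ and $d(p,q)>4\rho$.

Let $U=B(X,6\rho)=B(P,10\rho)$. For $v\in U$, choose a nearest site $p(v)$ and define
$$\varphi(v)=\theta(p(v))+\min_{q\in P\cap B(v,30\rho)}\bigl(y(p(v),q)+2\mu d(q,v)\bigr)\pmod1.$$
If $v$ is a site, then by (5) the minimum is zero. In particular $\varphi(a_i)=i/k$.

**Claim.** For each $v_0\in U$, the map $\varphi$ has a $2\mu$-Lipschitz lift on $U\cap B(v_0,\rho)$.

Let $Q=P\cap B(v_0,31\rho)$. Its elements are pairwise near. For $q\in Q$, put
$$h(q)=\theta(p(v_0))+y(p(v_0),q).$$
Then $h(q)\equiv\theta(q)\pmod1$. By (4), $h(q)-h(p)=y(p,q)$ for all $p,q\in Q$. The function
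$$\tilde\varphi(v)=\min_{q\in Q}\,(h(q)+2\mu d(q,v))$$
is $2\mu$-Lipschitz.

Take $v\in U\cap B(v_0,\rho)$ and $p=p(v)$. Then $p\in P\cap B(v,30\rho)\subseteq Q$. If $q\in Q$ satisfies $d(q,v)>30\rho\ge3d(p,v)$, then (5) and the triangle inequality give
$$h(q)+2\mu d(q,v)\ge h(p)+\mu\bigl(d(q,v)-d(p,v)\bigr)>h(p)+2\mu d(p,v).$$
So the minimum defining $\tilde\varphi(v)$ is attained in $P\cap B(v,30\rho)$. Substituting $h(q)=h(p)+y(p,q)$ shows that $\tilde\varphi(v)\equiv\varphi(v)\pmod1$. This proves the claim.

No vertex outside $X$ is heavy. Lemma 7 with $\tau=n/D$ therefore gives a $\mu'$-Lipschitz map $\psi:V\to\mathbb T$ with $\psi(a_i)=i/k$, where
$$\mu'=\max\{2tM/\rho,\ 2n/(D\rho^2)\}.$$
Define $f(v)=a_{\lfloor k\psi(v)\rfloor}$, with the index taken modulo $k$. This is a retraction. Since $|\lfloor x\rfloor-\lfloor x'\rfloor|\le\lceil|x-x'|\rceil$, its stretch is at most $\lceil k\mu'\rceil$. By (3) and then (2),
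$$k\mu'=s\ell\mu'=s\cdot O\!\left(t^2M+\frac{t^2n}{D\ell}\right)=s\cdot O\!\left(t^2M+t\sqrt{n/D}\right).$$
This proves Theorem 5. ∎

## 4. Algorithms and certificates for cycles

We first convert the system of Theorem 5 into a full-rank lattice problem. Put $m=3D$ and fix a bound $M\ge1$. Using Hermite normal form, either detect that $\mathbf Bz=b$ has no integer solution or find one, $z_0$. In the first case $\mathrm{OPT}>s$.

In the second case, choose an integer $q>mM\max_{i,j}|\mathbf B_{ij}|+\|b\|_\infty$, and compute a basis of
$$\Lambda=\{z\in\mathbb Z^m:\mathbf Bz\equiv0\pmod q\}.$$
Every integer solution lies in $z_0+\Lambda$. Conversely, every $z\in z_0+\Lambda$ with $\|z\|_\infty\le M$ is a solution, because the entries of $\mathbf Bz-b$ are multiples of $q$ of absolute value less than $q$.

Suppose CVP has a $\beta(m)$-approximation, and take $M=\lceil\sqrt m\,\beta(m)\rceil$. If $\mathrm{OPT}\le s$, then $\operatorname{dist}_2(z_0,\Lambda)\le\sqrt m$. The CVP algorithm then yields a solution with $\|z\|_\infty\le M$. Trying every $s$ and keeping the best retraction gives approximation ratio
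$$O\!\left(\sqrt D\,\beta(3D)\log^2D+\sqrt{n/D}\,\log D\right).\tag{6}$$

**Proof of Theorem 3.** Use $\beta(m)=2^{m/2}$ from Fact A and $D=\max\{2,\lfloor(\log n)/6\rfloor\}$. The first term of (6) is at most $n^{1/4+o(1)}$. The second is $O(\sqrt{n/\log n}\,\log\log n)$. ∎

**Proof of Theorem 2, (ii) ⇒ (i).** Use $\beta(m)=O(m^c)$ and $D=\lceil n^{1/(2c+2)}\rceil$. Then (6) is $O(n^{1/2-1/(4c+4)}\log^2n)$. ∎

**Proof of Theorem 1(b).** Take $D=\lceil\sqrt n\rceil$ and $M=\lceil c_0\sqrt{m\log m}\rceil$. Let $\gamma=O(n^{1/4}\log^{5/2}n)$ be an integer upper bound for the factor in Theorem 5(b). We may assume $s\le k$.

If $\mathrm{OPT}\le s$, the system is solvable and $\operatorname{dist}_\infty(z_0,\Lambda)\le1$. If $\mathrm{OPT}>\gamma s$, then either the system is unsolvable or $\operatorname{dist}_\infty(z_0,\Lambda)>M$. Fact B thus supplies sound certificates for the statement $\mathrm{OPT}>s$, and one exists whenever $\mathrm{OPT}>\gamma s$. This proves membership in coNP. A retraction is a witness for membership in NP.

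For the last assertion, call a retraction of stretch $\sigma$ *certified* if it comes with a certificate that $\mathrm{OPT}>\lceil\sigma/\gamma\rceil-1$. No certificate is needed when this number is zero. Every certified retraction is $\gamma$-approximate, and every optimal retraction can be certified.

A nondeterministic machine can therefore simulate any polynomial-time reduction from SAT by guessing a certified answer to each new query. Some branch completes the simulation, and every branch that does so obtains the correct answer. Hence SAT is in coNP. ∎

## 5. From equations to graphs

All three hardness results use one construction, a discretized presentation complex.

Let $\mathsf F_g$ be the free group on $g\in\{1,2\}$ generators. A *short system* over $\mathsf F_g$ is a set of equations $w=1$. Each $w$ is a nonempty word of length at most 10 in the unknowns, the generators and their inverses. The *size* of the system is the number of unknowns plus the number of equations. The *height* of a solution is the largest reduced word length of an unknown.

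For $\mathsf F_1=\mathbb Z$ we use additive notation. Each equation then has at most ten terms of the form $\pm x$ or $\pm1$, and height is the $\ell_\infty$ norm.

**Lemma 8.** Given a short system of size $N$ over $\mathsf F_g$ and integers $W\ge1$ and $L\ge4$, one can construct in time polynomial in $N,W,L$ an instance $(G,H)$ with $O(NW^2L^2)$ vertices. The host consists of $g$ cycles of length $L$ sharing one vertex, and:

(a) if the system has a solution of height at most $W$, then $\mathrm{OPT}=1$;

(b) from a retraction of stretch $s<L/3$, one can compute in polynomial time a solution of height at most $sW$.

*Proof.* Let $o$ be the common vertex of the host cycles. Orient the cycles and identify them with the generators, so that $\pi_1(H,o)=\mathsf F_g$. For each unknown, attach at $o$ a new oriented cycle of length $WL$.

Each equation now spells a closed walk $v_0,\dots,v_{J-1}$ with $v_0=o$ and $J\le10WL$. Attach a triangulated disk along this walk as follows. Take vertices $(i,j)\in\mathbb Z_J\times\{0,\dots,J\}$. Join $(i,j)$ to $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$ whenever these exist. Identify $(i,J)$ with $v_i$, and merge all the $(i,0)$ into one new vertex. Delete loops and duplicate edges. Doing this for every equation defines $G$.

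(a) Map the cycle of each unknown along the closed walk in $H$ that spells its value, waiting at $o$ for any remaining steps.

Consider one disk. Its boundary maps to a null-homotopic closed walk. This walk lifts to a closed walk $u_0,\dots,u_{J-1}$, with waiting allowed, in the universal cover of $H$. The cover is a tree; root it at $u_0$. Send $(i,j)$ to the ancestor of $u_i$ at depth $\min\{j,\operatorname{depth}(u_i)\}$. Row 0 goes to the root, and $(i,J)$ goes to $u_i$.

The vertices $u_i$ and $u_{i+1}$ lie on a common path from the root, and their depths differ by at most 1. Hence adjacent vertices of the disk have equal or adjacent images. Projecting to $H$ gives a retraction of stretch 1.

(b) Map each edge of $G$ to the unique shortest path in $H$ between the images of its ends. This map is the identity on $H$. The boundary of each triangle maps to a closed walk of length at most $3s<L$. Such a walk is null-homotopic, because $H$ has girth $L$. So the boundary of every disk maps to a null-homotopic walk.

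The homotopy classes of the images of the unknowns' cycles therefore solve the system. They can be computed by cancelling backtracks. Each image has length at most $sWL$, and every closed walk representing an element of word length $j$ has length at least $jL$. The height is thus at most $sW$. ∎

**The linear program of [HLM+].** To test stretch $s$, that program seeks antisymmetric real edge values that equal 1 along the oriented host cycle and sum to zero on every cycle of length less than $k/s$. A Möbius band, which encodes the equation $2x=1$, shows that its gap is $\Omega(\sqrt n)$.

Take the cylindrical grid on $\mathbb Z_{2L}\times\{0,\dots,L\}$, and identify $(i,0)$ with $(i+L,0)$. Let $H$ be row $L$, so $k=2L=\Theta(\sqrt n)$. Give forward horizontal edges value 1 and vertical edges value 0. Every cycle sum is a multiple of $L$, so it vanishes on cycles shorter than $L$. Thus the program is feasible for $s=2$.

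Under a retraction of stretch less than $k/4$, every grid square would have winding number zero. The winding number of $H$, which is 1, would then be twice that of row 0. Hence $\mathrm{OPT}\ge k/4$.

## 6. NP-hardness for cycles

To obtain the exponent $1/4$ from Lemma 8, we need short systems whose gap in height is almost the square root of their size. We combine two known devices. Tensor powers of codes, as in [DMS], make the parity checks nearly linear in size. A Hadamard transform, as in [HS], turns a gap in Hamming weight into a gap in the $\ell_\infty$ norm.

**Proof of Theorem 1(a).** Put $\delta=\varepsilon/2$ and take an instance from Fact C. We may assume that $m$ is large, the system is solvable, and zero is not a solution. We may also assume $w<m^\delta$, since otherwise a solvable system cannot be a NO instance.

After row operations, the system reads
$$x\in\mathcal C,\qquad\lambda(x)=1.$$
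Here $\mathcal C\subseteq\mathbb F_2^m$ is defined by at most $m$ homogeneous equations, and $\lambda$ is a linear functional. Let $\Delta$ be the minimum weight of a solution. Put $t=\lceil1/\delta\rceil$ and $Q=m^t$.

*Step 1: tensoring.* Consider arrays $Y\in\mathbb F_2^{[m]^t}$ such that
$$\text{every axis-parallel line of }Y\text{ lies in }\mathcal C,\qquad\lambda^{\otimes t}(Y)=1.\tag{7}$$
If $x$ solves the original system, then $x^{\otimes t}$ satisfies (7).

Every solution of (7) has weight at least $\Delta^t$. To see this, apply $\lambda$ along the last axis. The resulting array satisfies (7) with $t-1$ in place of $t$, so by induction it has at least $\Delta^{t-1}$ nonzero entries. Each comes from a line of $Y$ that solves the original system and so has weight at least $\Delta$. These lines are disjoint.

There are $tm^{t-1}$ lines, each subject to at most $m$ equations of at most $m$ terms. The total number of terms in (7) is therefore $O(tm^{t+1})=O(Q^{1+\delta})$.

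*Step 2: a short integer system.* Regard the entries of $Y$ as integer unknowns. Replace each parity equation $\sum_{i\in I}Y_i\equiv\beta$, where $\beta\in\{0,1\}$, by
$$\sum_{i\in I}Y_i=u+u+\beta$$
with a new unknown $u$. Split long sums by introducing unknowns for their partial sums.

Pad $Y$ with zeros to a length $Q'\in[Q,2Q)$ that is a power of two. Let $\mathbf H$ be the $Q'\times Q'$ Walsh–Hadamard matrix, with entries $\pm1$. The fast transform computes $\mathbf HY$ with $Q'\log Q'$ additions and subtractions. Each intermediate value is a signed sum of distinct entries of $Y$. Add an unknown and a defining equation for each operation.

The result is a short system over $\mathbb Z$ of size $N=O(Q^{1+\delta})$.

In the YES case, take $Y=x^{\otimes t}$ as a 0/1 array, where $x$ has weight at most $w$. Every unknown then has absolute value at most
$$W:=w^t\le Q^\delta.$$

In the NO case, $Y\bmod2$ satisfies (7) for every integer solution. So $Y$ has at least $\Delta^t\ge Q^{1-\delta}$ nonzero entries. Since $\|\mathbf HY\|_2^2=Q'\|Y\|_2^2$, the height of the solution is at least
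$$\|\mathbf HY\|_\infty\ge\|Y\|_2\ge Q^{1/2-\delta/2}.\tag{8}$$

*Step 3: the graph.* Apply Lemma 8 with $g=1$ and $L=\lfloor Q^{1/2-2\delta}\rfloor$. The graph has
$$n=O(Q^{1+\delta}Q^{2\delta}Q^{1-4\delta})=O(Q^{2-\delta})$$
vertices, so $n\le Q^2$ for large $m$.

In the YES case, $\mathrm{OPT}=1$. In the NO case, a retraction of stretch less than $L/3$ would give a solution of height less than $LW\le Q^{1/2-\delta}$, contradicting (8). Hence, for large $m$,
$$\mathrm{OPT}\ge L/3>Q^{1/2-4\delta}\ge n^{1/4-\varepsilon}.\qquad∎$$

The host here has $k=L$ vertices, and the gap is 1 versus $k/3$. So, as a function of $k$ alone, the trivial ratio $k/2$ is optimal up to a factor of $3/2$.

## 7. Lattice hardness for cycles

**Proof of Theorem 2, (i) ⇒ (ii).** Assume (i), with $0<\varepsilon<1/2$. Let $\Lambda$ have dimension $r$, let $u$ be the target, and put $\Delta=\operatorname{dist}_2(u,\Lambda)$. We construct a short system whose size and solution height are polynomial in $r$ alone, whatever the bit length of the input.

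*Step 1: normalization.* Compute the basis $b_1,\dots,b_r$ of Fact A. Subtract Babai's approximate closest vector from $u$, so that $\Delta\le\|u\|_2\le2^r\Delta$. If $u=0$, we are done.

Otherwise, one of $O(r)$ known powers of two lies in $[\Delta,2\Delta)$. We try each of them and return the best lattice vector found. It suffices to analyze the correct choice. After rescaling by it, $1/2<\Delta\le1$.

A closest vector $\sum_i x_ib_i$ has norm at most $2^{r+1}$. Cramer's rule and Hadamard's inequality give
$$|x_i|\,\|b_i\|_2\le2^{r+1}\frac{\prod_j\|b_j\|_2}{\det\Lambda}\le K:=2^{r^2+r+1}.$$
Discard each $b_i$ of norm greater than $K$, since its coefficient is zero. Replace each $b_i$ of norm less than 1 by an integer multiple of norm in $[1,2)$. Rounding the corresponding coefficient moves the lattice vector by at most 1.

Let $\mathbf B$ have the resulting vectors as columns. Then some integer vector $x$ satisfies
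$$\|x\|_\infty\le K,\qquad\|\mathbf Bx-u\|_2\le r+1.\tag{9}$$

*Step 2: rounding and digits.* Put $Q=rK+1$. Round the entries of $Q\mathbf B$ and $Qu$ to nearest integers, obtaining $\hat{\mathbf B}$ and $\hat u$. These entries have $O(r^2)$ bits. For every $x$,
$$\|(\hat{\mathbf B}x-\hat u)-Q(\mathbf Bx-u)\|_\infty\le(r\|x\|_\infty+1)/2.\tag{10}$$
For the vector in (9), the error $e=\hat{\mathbf B}x-\hat u$ therefore satisfies $\|e\|_\infty\le K':=Q(r+2)$.

In the system $\hat{\mathbf B}x-\hat u=e$, substitute
$$x_i=\sum_{h=0}^{\lfloor\log K\rfloor}2^h\xi_{ih},\qquad e_j=\sum_{h=0}^{\lfloor\log K'\rfloor}2^h\xi'_{jh}.$$
This gives $r$ equations in $m=O(r^3)$ digit unknowns, with coefficients of $O(r^2)$ bits. They have a solution in $\{-1,0,1\}^m$.

Conversely, an integer solution of height at most $M$, where $M\ge1$, gives $\|x\|_\infty\le2KM$ and $\|e\|_\infty\le2K'M$. By (10),
$$\|\mathbf Bx-u\|_\infty\le(2r+5)M.\tag{11}$$

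*Step 3: carries.* Expand the coefficients in binary. Each equation takes the form $\sum_{h=0}^p2^h\lambda_h=0$, where $p=O(r^2)$. Each $\lambda_h$ is an affine form in the digits, with coefficients and constant term in $\{-1,0,1\}$. Replace the equation by
$$c_0=c_{p+1}=0,\qquad\lambda_h+c_h=2c_{h+1}\quad(0\le h\le p),$$
with new unknowns $c_h$. Multiplying by $2^h$ and summing recovers the original equation.

Conversely, suppose the original equation holds with digits in $\{-1,0,1\}$. Then the carries
$$c_h=2^{-h}\sum_{j<h}2^j\lambda_j=-\sum_{j\ge h}2^{j-h}\lambda_j$$
satisfy the new equations. The second expression shows that they are integers, and the first shows that $|c_h|\le m+1$.

Split long sums using partial sums. We obtain a short system of size $N=r^{O(1)}$ with a solution of height at most $W=4(m+1)$.

*Step 4: the graph.* Apply Lemma 8 with $g=1$. Since $\mathrm{OPT}=1$, the assumed algorithm returns a retraction of stretch
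$$O\bigl((NW^2L^2)^{1/2-\varepsilon}\bigr)\le O(W\sqrt N)\,L^{1-2\varepsilon}.$$
This is less than $L/3$ for a suitable $L=(r+1)^{O(1/\varepsilon)}$.

Lemma 8(b) now gives a solution of height at most $LW$. By (11), we obtain a lattice vector within Euclidean distance $\sqrt r\,(2r+5)LW$ of $u$. Since $\Delta>1/2$, this is an $(r+1)^{O(1/\varepsilon)}$-approximation. For fixed $\varepsilon$, all steps take polynomial time. ∎

## 8. Arbitrary hosts

**Proof of Theorem 4(a).** Put $\rho=\lceil\sqrt n\rceil$ and
$$\sigma=\left\lceil\max_{a\ne a'}\frac{d_H(a,a')}{d(a,a')}\right\rceil.$$
By (1), $\sigma\le\mathrm{OPT}$. Choose $j\in\{1,\dots,\rho\}$ such that $Z=\{v:d(v,A)=j\}$ has at most $n/\rho\le\rho$ vertices.

For $v\in B(A,j)$, let $\pi(v)$ be a nearest anchor. For $u,v\in B(A,j)$,
$$d_H(\pi(u),\pi(v))\le\sigma(d(u,v)+2\rho).\tag{12}$$
If $Z$ is empty, then $B(A,j)=V$ and $\pi$ is the required retraction. Otherwise we factor $\pi|_Z$ through a tree.

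For $0\le i\le\lceil\log n\rceil$, join two points of $Z$ when their distance is less than $2^i$. Let $\mathcal P_i$ be the partition into connected components. These partitions are nested, starting with singletons and ending with $\{Z\}$. Each part of $\mathcal P_i$ has diameter at most $\rho2^i$. Choose a representative of each part.

Form a tree $T$ with a node for each part at each level. Join a part at level $i$ to the part containing it at level $i+1$ by a path of $\rho2^{i+2}$ edges.

Map each part to the image under $\pi$ of its representative. By (12), the two ends of the path just described have images at distance at most
$$\sigma(\rho2^{i+1}+2\rho)\le\sigma\rho2^{i+2}.$$
Interpolating along shortest paths in $H$ gives a $\sigma$-Lipschitz map $h:(V(T),d_T)\to(A,d_H)$.

Let $g$ send each $z\in Z$ to its singleton at level 0, so $h\circ g=\pi$ on $Z$. If $2^{i-1}\le d(z,z')<2^i$, then $z$ and $z'$ share a part at level $i$. Hence
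$$d_T(g(z),g(z'))\le2\sum_{i'=0}^{i-1}\rho2^{i'+2}<8\rho2^i\le16\rho\,d(z,z').$$

Extend $g$ to a $16\rho$-Lipschitz map $V\to V(T)$, one vertex at a time. For a new vertex $v$, consider the balls of radius $16\rho\,d(u,v)$ about the images $g(u)$ already chosen. They are subtrees, and by the triangle inequality any two share a vertex. By the Helly property for subtrees, all of them share a vertex. Take it as $g(v)$.

Finally, set $f=\pi$ where $d(v,A)\le j$, and $f=h\circ g$ where $d(v,A)\ge j$. The definitions agree on $Z$, and every edge lies within one of the two regions. The stretch is at most $\sigma\max\{2\rho+1,16\rho\}\le16\rho\cdot\mathrm{OPT}$. ∎

**Proof of Theorem 4(b).** We reduce from positive 1-in-3 SAT, which is NP-complete [Sc]. We use the standard device of expressing a disjunction in a free group by commutators.

Let $a,b$ generate $\mathsf F_2$. For each Boolean variable, introduce an unknown $x$ and the equations
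$$[x,a]=1,\qquad[x,\ bxa^{-1}b^{-1}]=1.$$
These words have lengths 4 and 10. The first equation says that $x=a^i$ for some integer $i$. The second then reads
$$a^i\,b\,a^{i-1}\,b^{-1}\,a^{-i}\,b\,a^{1-i}\,b^{-1}=1.$$
This holds for $i\in\{0,1\}$. For every other $i$, the word is reduced and nonempty. Thus the two equations say exactly that $x\in\{1,a\}$.

For each clause $(x,y,z)$, add the equation $xyza^{-1}=1$. The resulting short system, of size $N$, has a solution of height at most 1 if the instance is satisfiable. Otherwise it has no solution.

Apply Lemma 8 with $g=2$, $W=1$ and $L=N^{\lceil1/\varepsilon\rceil}$. A satisfiable instance gives $\mathrm{OPT}=1$, and an unsatisfiable one gives $\mathrm{OPT}\ge L/3$. For large $N$,
$$n^{1/2-\varepsilon}=O(\sqrt N\,L^{1-2\varepsilon})<L/3.\qquad∎$$
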